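\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathsf{E}}

\begin{document}

\title{On Polynomials with Few Arbitrary Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonconstant polynomial that takes only two values on $\{0,\dots,n\}$ has degree $n-o(n)$. This theorem of von zur Gathen and Roche has been sharpened and extended to larger ranges, but the extensions require the values to be integers of controlled size. With three or more values this is a real restriction, because no change of scale makes arbitrary values small.

In this paper we remove the restriction. We prove that a nonconstant complex polynomial with $t$ distinct values on $\{0,\dots,n\}$ has degree at least $n-O(n^{4/5}t^{3/5}(\log n)^{1/5})$, whatever the values are. Counting roots gives only $(n+1)/t$. In particular, a nonconstant polynomial of degree at most $(1-\epsilon)n$ takes $\Omega_\epsilon((n/\log n)^{1/3})$ distinct values on $n+1$ consecutive integers.

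The bound tolerates exceptional points. It follows from a more general statement: a polynomial that maps the grid into a generalized arithmetic progression of small rank has either very low or nearly full degree. The proof applies an integer filter that does not depend on the values, and then compares high-order finite differences modulo many nearby primes.
\end{abstract}

\begin{IEEEkeywords}
Finite differences, generalized arithmetic progressions, polynomial degree, Siegel's lemma, symmetric functions.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{H}{ow} often can a polynomial repeat itself on consecutive integers? A nonconstant polynomial of degree $d$ takes each value at most $d$ times. So if it takes $t$ distinct values on $\{0,\dots,n\}$, then
\begin{equation}\label{eq:trivial}
d\geq (n+1)/t .
\end{equation}
This bound holds for any $n+1$ points, and it makes no use of their equal spacing. The problem of improving it arose in complexity theory, where $d$ is the degree of a symmetric function on the Boolean cube \cite{NS}.

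\subsection{The Two-Value Theorem and a Bottleneck}

For $t=2$, von zur Gathen and Roche \cite{GR} showed that the \emph{deficit} $n-d$ is bounded by a gap between primes, and so is $o(n)$. Cohen, Shpilka and Tal \cite{CST} proved that the deficit is still $o(n)$ when the values lie in $\{0,\dots,n-1\}$.

These results depend on the values being small integers. In the arithmetic arguments, smallness turns a congruence modulo a large prime into an equality. In the recent analytic argument of Sun and Wang \cite{SW}, it forces an integer determinant to vanish.

Two values can always be normalized to $0$ and $1$. Three values cannot, and their ratios may be exponentially large in $n$ (see Section~\ref{sec:large}). The difference of two values may then be divisible by every prime up to $n$, and a congruence no longer says that they are equal. This leaves the following question, in which the values are free to depend on $n$.
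\begin{quote}
Does a nonconstant polynomial with few values on $\{0,\dots,n\}$ have degree $n-o(n)$, no matter what the values are?
\end{quote}
We are not aware of an earlier answer for any $t\geq3$.

\subsection{A Solution via Filtering Before Reduction}

The values may be large, but the \emph{pattern} in which they occur is described by $t$ sequences of zeros and ones. We find one filter with small integer coefficients that annihilates all $t$ sequences on a few equally spaced windows. The filtered polynomial then vanishes on those windows, regardless of the values.

Only at this point do we reduce modulo a prime $p$. For all but a few primes, the first nonzero residue after a window lies in one of $t$ positions determined by the pattern. On the other hand, a finite difference of order $rp$ reduces modulo $p$ to a difference of order $r$ and step $p$. This forces two of the first nonzero residues to be a multiple of $p$ apart. There are too few positions for this to happen for every prime in a short interval.

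\subsection{Contributions and Overview of Results}

Our contributions are the following.
\begin{enumerate}[label=$\mathrm{C}_{\arabic*})$,itemsep=4pt]
\item We answer the question above in the affirmative. The number of values may be as large as $o((n/\log n)^{1/3})$.
\item We prove a dichotomy for polynomials whose values lie in a generalized arithmetic progression with arbitrary complex generators (Theorem~\ref{thm:main}).
\item We show that the conclusion survives when the hypothesis fails on a set of exceptional points (Theorem~\ref{thm:robust}). For a bounded number of values, $o(n/\log n)$ exceptions are allowed.
\end{enumerate}
The first item is the case of Theorem~\ref{thm:robust} with no exceptional points, which reads as follows.

\begin{theorem*}[Few Values Theorem]
There is an absolute constant $C$ with the following property. If $n\geq2$ and a nonconstant $F\in\C[x]$ takes at most $t$ distinct values on $\{0,\dots,n\}$, then
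\[
\deg F\;\geq\; n-C\,n^{4/5}\,t^{3/5}(\log n)^{1/5}.
\]
\end{theorem*}

The constant depends neither on the values nor on their number. We do not expect the exponents to be optimal. For $t=2$ the bound is weaker than those of \cite{GR,SW}, and we make no progress on that case.

\subsection{Related Problems and Recent Work}

\begin{itemize}[itemsep=5pt]
\item \textbf{Two Values.} With the prime-gap theorem of Baker, Harman and Pintz \cite{BHP}, the argument of \cite{GR} gives deficit $O(n^{0.525})$. Sun and Wang \cite{SW} recently obtained $O(n^{1/3}(\log n)^{2/3})$. It is conjectured in \cite{GR} that the deficit is at most $3$.

\item \textbf{Integer Ranges.} The closest earlier work is \cite{CST}. Besides the result quoted above, it shows that a polynomial with values in $\{0,\dots,m\}$, $m=O(n^{1.475-\epsilon})$, is either linear or of degree $n-o(n)$. It also excludes a range of intermediate degrees, up to about $n/3$, for much larger $m$. These are statements about progressions of rank one. The idea of studying $F$ through its near-periodicity modulo primes, which underlies our Lemma~\ref{lem:align}, comes from \cite{GR,CST}.

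\item \textbf{Fixed Alphabets.} A fixed finite set $\mathcal A\subset\C$ can be mapped injectively into some $\{0,\dots,m\}$ by a $\Q$-affine map. Hence \cite{CST} gives degree $n-o(n)$ for $\mathcal A$-valued polynomials once $n$ exceeds a threshold depending on $\mathcal A$. Such polynomials govern the junta threshold on slices of the cube studied by Filmus \cite{Filmus}. Our bound depends on $|\mathcal A|$ only.

\item \textbf{Integer Annihilators.} Finding a small integer filter by the pigeonhole principle is a classical device of Thue, Siegel and Pisot. In \cite{SW} it is applied to a recurrence satisfied by the values, and is followed by an analytic test that isolates the first failure of the recurrence. We apply it to the pattern, and isolate the first nonzero term modulo $p$.

\item \textbf{Spectra of Hamming Graphs.} The eigenvalues of distance graphs in the Hamming scheme are values of Krawtchouk polynomials, and their coincidences are discussed in \cite{BCIM}. Corollary~\ref{cor:hamming} bounds the number of distinct eigenvalues of arbitrary weighted combinations of these graphs.
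\end{itemize}

\subsection{Organization of this Paper}

Section~\ref{sec:model} introduces the model and constructs the filter. Section~\ref{sec:low} treats low degrees. The main theorem and its consequences are proved in Section~\ref{sec:main}. Examples are given in Section~\ref{sec:examples}, and open questions in Section~\ref{sec:conclusion}.

\subsection{Notation}

For integers $a\leq b$ we write $[a,b]=\{a,\dots,b\}$. Logarithms are natural, and $n\geq2$ throughout. The letters $c$ and $C$, with or without subscripts, denote positive absolute constants. The shift and the finite difference are
\[
(\E f)(x)=f(x+1),\qquad \Delta=\E-1 .
\]
A polynomial $A(z)=\sum_l a_lz^l$ acts as the filter $A(\E)f(x)=\sum_l a_lf(x+l)$. For $A\neq0$, we denote by $\mu(A)$ the multiplicity of $1$ as a root of $A$. A polynomial $g$ is \emph{integer-valued} if $g(\Z)\subseteq\Z$. If $\deg g\leq d$, Newton's formula reads
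\begin{equation}\label{eq:newton}
g(x)=\sum_{m=0}^{d}(\Delta^mg)(0)\binom xm .
\end{equation}
Thus $g$ is integer-valued as soon as $g([0,d])\subseteq\Z$. Likewise, all values of $g$ on $\Z$ are divisible by $p$ as soon as those on $[0,d]$ are.

\section{Patterns and Integer Filters}\label{sec:model}

\subsection{Background on Auxiliary Results}\label{sec:background}

We use three published results.
\begin{enumerate}[label=\arabic*),itemsep=4pt]
\item \emph{Siegel's lemma} \cite[Lemma 2.9.1]{BG}. Consider $M$ homogeneous linear equations in $2M$ unknowns, with integer coefficients of absolute value at most $B$, where $B\geq1$. They have a nonzero integer solution whose entries have absolute value at most $2MB$.

\item \emph{The Borwein--Erd\'elyi--K\'os bound} \cite[Theorem 2.1]{BEK}. A polynomial $\sum_{l=0}^La_lz^l$ with $|a_l|\leq1$ and $a_0\neq0$ has at most $c_1\sqrt{L(1-\log|a_0|)}$ zeros at $1$. Let $A\in\Z[z]$ be nonzero, of degree at most $L$, with coefficients bounded by $K$. Dividing $A$ by $K$ and by a power of $z$ gives
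\begin{equation}\label{eq:bek}
\mu(A)\leq c_1\sqrt{L(1+\log K)} .
\end{equation}

\item \emph{Primes in dyadic intervals.} There is $c_3\in(0,1]$ such that, for every real $P\geq2$, at least $c_3P/\log P$ primes $p$ satisfy $P<p\leq2P$. This follows from the prime number theorem and Bertrand's postulate.
\end{enumerate}

\subsection{Mathematical Model for the Values}

Let $t$ and $B$ be positive integers. We say that $F\in\C[x]$ has a \emph{$(t,B)$-representation} on $[0,n]$ if
\begin{equation}\label{eq:rep}
F(x)=\sum_{j=1}^tv_j\,e_j(x),\qquad x\in[0,n],
\end{equation}
for some $v_1,\dots,v_t\in\C$ and some sequences $e_j:[0,n]\to\Z$ with $|e_j(x)|\leq B$. Equivalently, $F$ maps $[0,n]$ into the generalized arithmetic progression $\{\sum_jm_jv_j:m_j\in[-B,B]\}$. We call $(e_j)$ the \emph{pattern}. Nothing is assumed about the $v_j$.

A polynomial with at most $t$ values has a $(t,1)$-representation, in which the $e_j$ are the indicators of its level sets. The next observation lets us work over $\Q$.

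\begin{proposition}[Rational Representatives]\label{prop:rational}
If a nonzero $F\in\C[x]$ satisfies \eqref{eq:rep}, then some polynomial in $\Q[x]$ of the same degree satisfies \eqref{eq:rep} with the same pattern and with rational $v_j$.
\end{proposition}

\begin{proof}
Choose a $\Q$-linear map $\pi:\C\to\Q$ that sends the leading coefficient of $F$ to $1$, and apply it to every coefficient of $F$. The resulting polynomial has the same degree. Its value at $x\in[0,n]$ is $\pi(F(x))=\sum_j\pi(v_j)e_j(x)$.
\end{proof}

\subsection{A Filter that Ignores the Values}

\begin{lemma}\label{lem:filter}
Let $F\neq0$ have degree $d$ and satisfy \eqref{eq:rep}. Let $S$ be a nonempty finite set of nonnegative integers, put $M=t|S|$ and $L=2M-1$, and assume that $\max S+L\leq n$. Then there is a nonzero $A\in\Z[z]$ of degree at most $L$ with the following properties.
\begin{enumerate}[label=(\alph*)]
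\item The integer sequences $h_j=A(\E)e_j$, defined on $[0,n-L]$, vanish on $S$ and satisfy $|h_j(x)|\leq(nB)^4$.
\item $\mu(A)\leq c_2\sqrt{M\log(nB)}$.
\item The polynomial $A(\E)F$ has degree at most $d$ and equals $\sum_jv_jh_j$ on $[0,n-L]$. It is the zero polynomial if and only if $\mu(A)\geq d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions $h_j(x)=0$, for $1\leq j\leq t$ and $x\in S$, are $M$ equations in the $2M$ coefficients of $A$. Siegel's lemma gives a nonzero solution with coefficients bounded by $2MB$. Since $L\leq n$, we have $M\leq n$. Using $nB\geq2$, we get
\[
|h_j(x)|\leq 2M\cdot2MB\cdot B\leq4(nB)^2\leq(nB)^4,
\]
which proves (a). Also $1+\log(2MB)\leq4\log(nB)$, so \eqref{eq:bek} gives (b) with $c_2=3c_1$.

For (c), the identity $A(\E)F=\sum_jv_jh_j$ follows from \eqref{eq:rep}. Write $A(z)=(z-1)^{\mu(A)}A_1(z)$ with $A_1(1)\neq0$. The operator $A_1(\E)$ preserves the degree of every nonzero polynomial. The operator $\Delta$ lowers positive degrees by exactly one and annihilates constants. The remaining claims follow.
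\end{proof}

\section{On Low Degrees}\label{sec:low}

When $d$ is small compared with $n/t$, the filter can annihilate the pattern on $d+1$ points. That is enough to bound $d$.

\begin{proposition}\label{prop:low}
Let $F\neq0$ have degree $d$ and a $(t,B)$-representation on $[0,n]$. If $t(d+1)\leq n/3$, then $d+1\leq c_2^2\,t\log(nB)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:filter} with $S=[0,d]$. This is allowed because $d+2t(d+1)-1\leq3t(d+1)\leq n$. The polynomial $A(\E)F$ has degree at most $d$ and vanishes at $d+1$ points, so it is zero. Therefore
\[
d+1\leq\mu(A)\leq c_2\sqrt{t(d+1)\log(nB)},
\]
and the claim follows on squaring.
\end{proof}

\section{Degree Bounds for Arbitrary Values}\label{sec:main}

For larger degrees we cannot afford $d+1$ zeros. This section shows that a few windows of zeros suffice, provided that their spacing is close to many primes.

\subsection{Overview of the Argument}

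Let $k=n-d$ be the deficit. We choose a cluster of primes of size about $k$, all within distance $H$ of the smallest one, $p_0$. We take $r$ of order $n/k$ with $rp_0>d$, and place windows at $0,p_0,\dots,rp_0$. The filter produces a nonzero polynomial $g$ that vanishes on every window. We scale $g$ so that its values are integers with no common factor.

For each prime $p$ of the cluster, consider the first point after each window at which $g$ is nonzero modulo $p$. Lemma~\ref{lem:pivot} confines these points to sets of size $t$ that do not depend on $p$. Lemma~\ref{lem:align} shows that $p$ can be read off from two of them. So the cluster contains only about $r^2t^2$ primes, and this is false when $H$ is a large multiple of $r^2t^2\log n$.

For $B=1$, the filter that handles such windows has length of order $tr^2H$, that is, $r^4t^3\log n$. The argument works as long as this length is small compared with $k$.

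\subsection{Towards the Degree Bound}

\subsubsection{Locating the First Nonzero Residue}

In the following lemma, the coefficients that express $g$ in terms of the $h_j$ may have any size and any denominators. This is where the dependence on the values disappears.

\begin{lemma}\label{lem:pivot}
Let $J$ be a finite interval of integers, let $Y\geq1$, and let $h_1,\dots,h_t:J\to\Z$ satisfy $|h_j(x)|\leq Y$. There are a set $X\subseteq J$ with $|X|\leq t$ and an integer $D$ with $1\leq|D|\leq(tY)^t$ such that the following holds.

Let $g:J\to\Z$ be a rational linear combination of $h_1,\dots,h_t$, and let $p\nmid D$ be a prime. If $x$ is the least element of $J$ with $p\nmid g(x)$, then $x\in X$.
\end{lemma}

\begin{proof}
Form the matrix with columns $\mathbf h(x)=(h_1(x),\dots,h_t(x))^{\mathsf T}$, $x\in J$. Let $X$ be the set of $x$ for which $\mathbf h(x)$ is not in the rational span of the columns $\mathbf h(y)$ with $y<x$. The columns indexed by $X$ are linearly independent, so $\rho=|X|\leq t$. If $\rho=0$, then $g=0$ and we take $D=1$. Otherwise, choose $\rho$ rows on which these columns have a nonzero determinant $D$. Then $|D|\leq\rho!\,Y^\rho\leq(tY)^t$.

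For $x\notin X$ there are rational numbers $\lambda_y$ with
\[
\mathbf h(x)=\sum_{y\in X}\lambda_y\,\mathbf h(y),\qquad \lambda_y=0\ \text{ for } y>x .
\]
Cramer's rule on the chosen rows shows that every $D\lambda_y$ is an integer. Since $g$ is a linear combination of the rows,
\[
D\,g(x)=\sum_{y\in X,\;y<x}(D\lambda_y)\,g(y).
\]
If $p$ divides $g(y)$ for all $y<x$ in $J$, and $p\nmid D$, it follows that $p\mid g(x)$. So a point outside $X$ cannot be the first one with $p\nmid g(x)$.
\end{proof}

\subsubsection{Aligning Residues by High-Order Differences}

\begin{lemma}\label{lem:align}
Let $g$ be an integer-valued polynomial of degree at most $d$. Let $p$ be a prime that does not divide all values of $g$ on $\Z$, and let $r$ be an integer with $1\leq r<p$ and $rp>d$. Then there are $s\in[0,p-1]$ and two distinct indices $i\in[0,r]$ for each of which
\begin{equation}\label{eq:first}
ip+s=\min\{x\in\Z:\ x\geq ip,\ p\nmid g(x)\}.
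\end{equation}
\end{lemma}

\begin{proof}
We have $\Delta^{rp}g=0$ because $rp>d$. In $\Z[z]$ we have $(z-1)^{rp}\equiv(z^p-1)^r\pmod p$. Filters with integer coefficients commute with reduction modulo $p$, so
\begin{equation}\label{eq:frobenius}
\sum_{i=0}^r(-1)^{r-i}\binom ri\,g(x+ip)\equiv0\pmod p,\qquad x\in\Z .
\end{equation}
By \eqref{eq:newton}, $p$ does not divide all values of $g$ on $[0,d]\subseteq[0,rp-1]$. Hence there is a least $s\geq0$ such that $p\nmid g(ip+s)$ for some $i\in[0,r]$, and $s<p$.

Take $x=s$ in \eqref{eq:frobenius}. The binomial coefficients are nonzero modulo $p$ because $r<p$. At least one term is therefore nonzero modulo $p$, and since the sum vanishes, at least two are. For these indices, \eqref{eq:first} holds by the minimality of $s$.
\end{proof}

\subsubsection{Counting the Primes in a Cluster}

We can now prove the main result.

\begin{theorem}[Degree Dichotomy]\label{thm:main}
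There is an absolute constant $C$ with the following property. Let $F\in\C[x]$ be nonzero, of degree $d$, with a $(t,B)$-representation on $[0,n]$. Put
\[
\Theta=t^2\,(t\log n+\log B).
\]
Then
\begin{equation}\label{eq:dichotomy}
d\leq C\,t\log(nB)\qquad\text{or}\qquad n-d\leq C\,(n^4\Theta)^{1/5}.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:rational} we may assume that $F\in\Q[x]$ and that the $v_j$ are rational. Set
\[
C_1=23/c_3,\qquad C_0=\max\{9c_2^2,\ 256\cdot18^4\,C_1\},\qquad k=n-d .
\]
If $t(d+1)\leq n/3$, Proposition~\ref{prop:low} gives the first alternative. If $k^5\leq C_0n^4\Theta$, the second alternative holds. So assume that
\begin{equation}\label{eq:assume}
d+1>\frac n{3t}\qquad\text{and}\qquad k>C_0\Big(\frac nk\Big)^4\Theta,\quad k>0 .
\end{equation}
We derive a contradiction. Since $k\leq n$ and $\Theta\geq t^2\log(nB)$, the second assumption implies
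\begin{equation}\label{eq:small}
t^2\log(nB)<n/C_0 .
\end{equation}

\emph{Step 1: The cluster.} Define
\[
P=\frac k{16},\qquad R=\Big\lceil\frac{17n}k\Big\rceil,\qquad H=\big\lceil C_1R^2\,t\,(t\log n+\log B)\big\rceil .
\]
We have $R\leq18n/k$, and the number inside the last ceiling is at least $1$. Hence, by \eqref{eq:assume},
\begin{equation}\label{eq:budget}
R^2Ht\leq2C_1R^4\Theta\leq k/128 .
\end{equation}
In particular $P\geq2$, $H\leq P$ and $R<P$.

The real interval $(P,2P]$ is covered by at most $2P/H$ intervals of length $H$. By Section~\ref{sec:background}, one of these contains a set $\mathcal P$ of primes from $(P,2P]$ with
\begin{equation}\label{eq:many}
|\mathcal P|\geq\frac{c_3H}{2\log P}>\frac{11R^2\,t\,(t\log n+\log B)}{\log P}.
\end{equation}
Let $p_0=\min\mathcal P$, so that $\mathcal P\subseteq[p_0,p_0+H]$, and let $r=\lfloor d/p_0\rfloor+1$. Then
\begin{equation}\label{eq:r}
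d<rp_0\leq d+p_0,\qquad 1\leq r\leq\frac{16n}k+1\leq R<P .
\end{equation}

\emph{Step 2: The filter.} Define the windows
\[
W_i=[ip_0,\ ip_0+rH],\qquad i=0,\dots,r,
\]
and let $S$ be their union. By \eqref{eq:budget},
\[
M=t|S|\leq t(r+1)(rH+1)\leq4R^2Ht\leq k/32 .
\]
Put $L=2M-1$ and $N=n-L$, so that $N\geq d+15k/16$. Every prime in $\mathcal P$ is at most $k/8$, and $rH\leq k/128$. Hence, for all $p\in\mathcal P$,
\begin{equation}\label{eq:room}
rp+p\ \leq\ rp_0+rH+\frac k8\ \leq\ d+\frac k4+\frac k{128}\ \leq\ N .
\end{equation}
This also shows that $\max S\leq N$, so Lemma~\ref{lem:filter} applies. Let $A$ and $h_1,\dots,h_t$ be as in that lemma. By $M\leq n$, \eqref{eq:small} and \eqref{eq:assume},
\[
\mu(A)\leq c_2\sqrt{n\log(nB)}\leq\frac{c_2\,n}{t\sqrt{C_0}}\leq\frac n{3t}<d+1 .
\]
Therefore $A(\E)F$ is a nonzero polynomial in $\Q[x]$ of degree at most $d\leq N$.

Let $g$ be a rational multiple of $A(\E)F$ whose values on $[0,N]$ are integers with greatest common divisor $1$. By \eqref{eq:newton}, $g$ is integer-valued. On $[0,N]$ it is a rational linear combination of the $h_j$, and it vanishes on every $W_i$.

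\emph{Step 3: Discarded primes.} For each $i\in[0,r]$, apply Lemma~\ref{lem:pivot} to the restrictions of $h_1,\dots,h_t$ to $J_i=[ip_0,N]$, with $Y=(nB)^4$. We obtain a set $X_i$ with $|X_i|\leq t$ and a nonzero integer $D_i$. Since $t\leq n$, we have $|D_i|\leq(nB)^{5t}$. So $D_i$ has at most $5t\log(nB)/\log P$ prime divisors exceeding $P$. As $r+1\leq2R$, at most
\begin{equation}\label{eq:bad}
\frac{10R\,t\log(nB)}{\log P}
\end{equation}
primes of $\mathcal P$ divide $D_0D_1\cdots D_r$.

\emph{Step 4: The remaining primes.} Let $p\in\mathcal P$ divide none of the $D_i$. By \eqref{eq:r} we have $r<p$ and $rp>d$. By the normalization of $g$, the prime $p$ does not divide all its values. Lemma~\ref{lem:align} gives $s\in[0,p-1]$ and indices $i<i'$ in $[0,r]$ that satisfy \eqref{eq:first}.

By \eqref{eq:room}, the point $ip+s$ lies in $J_i$. Moreover $[ip_0,ip]\subseteq W_i$, because $i(p-p_0)\leq rH$, so $g$ vanishes on $[ip_0,ip]$. Thus $ip+s$ is the least element of $J_i$ at which $g$ is not divisible by $p$. Lemma~\ref{lem:pivot} gives $ip+s\in X_i$, and in the same way $i'p+s\in X_{i'}$. Consequently
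\[
p\in\Big\{\frac{x'-x}{i'-i}\ :\ 0\leq i<i'\leq r,\ x\in X_i,\ x'\in X_{i'}\Big\}.
\]
This set does not depend on $p$, and it has at most $\binom{r+1}2t^2\leq R^2t^2$ elements. Adding \eqref{eq:bad} and using $P\leq n$, we find
\[
|\mathcal P|\leq R^2t^2+\frac{10R\,t\log(nB)}{\log P}\leq\frac{11R^2\,t\,(t\log n+\log B)}{\log P}.
\]
This contradicts \eqref{eq:many}.
\end{proof}

\subsection{Few Values with Exceptional Points}

For a polynomial with few values, root counting disposes of the first alternative in \eqref{eq:dichotomy}. Exceptional points can be absorbed into the pattern, at the cost of a larger $B$.

\begin{theorem}[Few Values Theorem with Exceptions]\label{thm:robust}
There is an absolute constant $C$ with the following property. Let $t\geq1$ and $s\geq0$, and let $Z\subseteq[0,n]$ have $s$ elements. If a nonconstant $F\in\C[x]$ takes at most $t$ distinct values on $[0,n]\setminus Z$, then
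\[
\deg F\geq n-C\big(n^4\,t^2\,(t+s)\log n\big)^{1/5}.
\]
\end{theorem}

\begin{proof}
Let $d=\deg F$ and $\Theta=t^2(t+s)\log n$, and let $C'\geq1$ be a constant for which Theorem~\ref{thm:main} holds. If $\Theta\geq n/(4C')$, the claim is trivial for a suitable $C$. So assume that $\Theta<n/(4C')$. Then $s\leq2\Theta<n/2$.

Put $Q(x)=\prod_{z\in Z}(x-z)$. Let $v_j$ be the values of $F$ on $[0,n]\setminus Z$. Define $e_j(x)=Q(x)$ if $x\notin Z$ and $F(x)=v_j$, and $e_j(x)=0$ otherwise. Then $FQ=\sum_jv_je_j$ on $[0,n]$, and $|e_j(x)|\leq n^s$. So $FQ$ has degree $d+s$ and a $(t,n^s)$-representation. The parameter of Theorem~\ref{thm:main} for this representation is exactly $\Theta$.

The first alternative in \eqref{eq:dichotomy} would give $d\leq C't(s+1)\log n$. Since $F$ takes each value at most $d$ times, we would get
\[
n/2<n+1-s\leq td\leq C'\Theta<n/4,
\]
which is absurd. Hence $n-d\leq s+C'(n^4\Theta)^{1/5}$. Finally, $s\leq(n^4s)^{1/5}\leq(2n^4\Theta)^{1/5}$.
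\end{proof}

\subsection{Consequences}

A finite subset of $\C$ is \emph{dissociated} if its subset sums are all distinct.

\begin{corollary}\label{cor:values}
Let $0<\epsilon<1$, and let $F\in\C[x]$ have degree $d$ with $1\leq d\leq(1-\epsilon)n$.
\begin{enumerate}[label=(\alph*)]
\item $F$ takes at least $c\,\epsilon^{5/3}(n/\log n)^{1/3}$ distinct values on $[0,n]$.
\item For every set $\mathcal A\subset\C$ with $t\geq1$ elements, $F(x)\notin\mathcal A$ for at least $c\,\epsilon^5n/(t^2\log n)-t$ points $x\in[0,n]$.
\item The set $F([0,n])$ has a dissociated subset of size at least
\[
c\,\min\big\{d/\log n,\ \epsilon^{5/3}(n/\log n)^{1/3}\big\}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Since $n-d\geq\epsilon n$, Theorem~\ref{thm:robust} gives $t^2(t+s)\geq c\,\epsilon^5n/\log n$ whenever its hypotheses hold. This yields (a) and (b).

For (c), let $\{v_1,\dots,v_t\}$ be a maximal dissociated subset of $F([0,n])$. It is nonempty, because $F$ does not vanish on all of $[0,n]$. By maximality, every value of $F$ on $[0,n]$ is a combination of the $v_j$ with coefficients in $\{-1,0,1\}$. So $F$ has a $(t,1)$-representation, and Theorem~\ref{thm:main} applies.
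\end{proof}

Part (b) says something even about Boolean values. A nonconstant polynomial of degree at most $0.99n$ lies outside $\{0,1\}$ at $\Omega(n/\log n)$ points of the grid, for large $n$. Root counting gives no such points once $d>n/2$.

\begin{corollary}\label{cor:hamming}
Let $q\geq2$, and let $\mathbf A_j$ be the adjacency matrix of the relation ``Hamming distance $j$'' on words of length $n$ over $q$ letters. Let $0<\epsilon<1$ and $1\leq d\leq(1-\epsilon)n$, and let $w_0,\dots,w_d\in\C$ with $w_d\neq0$. Then $\sum_{j=0}^dw_j\mathbf A_j$ has at least $c\,\epsilon^{5/3}(n/\log n)^{1/3}$ distinct eigenvalues.
\end{corollary}

\begin{proof}
The matrices $\mathbf A_j$ have common nonzero eigenspaces indexed by $x\in[0,n]$. On the eigenspace with index $x$, the matrix $\mathbf A_j$ acts as $K_j(x)$, where $K_j$ is the Krawtchouk polynomial of degree $j$; see \cite{BCIM}. Apply Corollary~\ref{cor:values}(a) to $\sum_jw_jK_j$.
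\end{proof}

\section{Examples}\label{sec:examples}

The examples below show why the size of the values is an issue, and how far our bounds could be improved.

\subsection{Three Values Can Be Exponentially Far Apart}\label{sec:large}

Let $m=\lfloor n/2\rfloor$. Interpolate the data $F(0)=\binom nm$, $F(m)=(-1)^{m+1}$, and $F(x)=0$ elsewhere on $[0,n]$. Then
\[
\sum_{x=0}^n(-1)^x\binom nxF(x)=0,
\]
so $\deg F\leq n-1$. Any injective affine image of these three values that consists of integers has diameter at least $\binom nm\geq2^n/(n+1)$. Thus, already for $t=3$, a positive deficit is compatible with an exponentially large range.

\subsection{Sharpness of the Low-Degree Alternative}

If $n^d<(B+1)^t$, then the digits of $x^d$ in base $B+1$ form a $(t,B)$-representation of $x^d$ on $[0,n]$. So every degree below $t\log(B+1)/\log n$ occurs. The first alternative in \eqref{eq:dichotomy} is therefore necessary, and it is sharp up to a factor $O(\log^2n)$.

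\subsection{A Lower Bound for the Deficit}

Let $n=2m+1$ and $1\leq h\leq m$, and put
\[
F(x)=\prod_{j=0}^{h-1}\Big(\big(x-\tfrac n2\big)^2-\big(j+\tfrac12\big)^2\Big).
\]
On $[0,n]$, this polynomial takes the value $0$ and exactly $m+1-h$ other values. So $t=m+2-h$, and the deficit is $n-2h=2t-3$. In particular, the exponent $1/3$ in Corollary~\ref{cor:values}(a) could at best be raised to $1$.

\section{Conclusion}\label{sec:conclusion}

\subsection{Summary of Results}

Having few values on consecutive integers forces a nonconstant polynomial to have nearly full degree, and the size and nature of the values play no role. Theorem~\ref{thm:robust} proves this for $o((n/\log n)^{1/3})$ values and allows exceptional points. It rests on Theorem~\ref{thm:main}, which excludes intermediate degrees for every generalized arithmetic progression of small rank and moderate side length. All size estimates in the proof concern the pattern and never the values.

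\subsection{Future Directions}

\begin{itemize}[itemsep=5pt]
\item \textbf{The True Deficit.} We know of no example whose deficit exceeds a constant multiple of $t$. A bound $O(t)$ would imply that the deficit is bounded for two values, which is open \cite{GR,SW}.

\item \textbf{The Number of Values.} Does every nonconstant polynomial of degree at most $(1-\epsilon)n$ take $\Omega_\epsilon(n)$ values on $[0,n]$? Our exponent $1/3$ comes from a factor $t$ in the length of the filter and a factor $t^2$ in the count of Step 4. A saving in either place would improve it.

\item \textbf{More Exceptional Points.} For bounded $t$, Corollary~\ref{cor:values}(b) gives $\Omega_\epsilon(n/\log n)$ exceptions. It would be interesting to know whether the logarithm can be removed.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{NS}
N.~Nisan and M.~Szegedy, ``On the degree of Boolean functions as real polynomials,'' \emph{Comput. Complexity}, vol.~4, pp.~301--313, 1994.

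\bibitem{GR}
J.~von zur Gathen and J.~R. Roche, ``Polynomials with two values,'' \emph{Combinatorica}, vol.~17, pp.~345--362, 1997.

\bibitem{CST}
G.~Cohen, A.~Shpilka, and A.~Tal, ``On the degree of univariate polynomials over the integers,'' \emph{Combinatorica}, vol.~37, pp.~419--464, 2017.

\bibitem{SW}
X.~Sun and C.~Wang, ``Degree lower bounds for symmetric Boolean functions: Breaking the prime-gap barrier,'' arXiv:2611.26446, 2026.

\bibitem{BHP}
R.~C. Baker, G.~Harman, and J.~Pintz, ``The difference between consecutive primes, II,'' \emph{Proc. London Math. Soc.}, vol.~83, pp.~532--562, 2001.

\bibitem{Filmus}
Y.~Filmus, ``Junta threshold for low degree Boolean functions on the slice,'' \emph{Electron. J. Combin.}, vol.~30, no.~1, 2023.

\bibitem{BCIM}
A.~E. Brouwer, S.~M. Cioab\u{a}, F.~Ihringer, and M.~McGinnis, ``The smallest eigenvalues of Hamming graphs, Johnson graphs and other distance-regular graphs with classical parameters,'' \emph{J. Combin. Theory Ser. B}, vol.~133, pp.~88--121, 2018.

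\bibitem{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}. Cambridge University Press, 2006.

\bibitem{BEK}
P.~Borwein, T.~Erd\'elyi, and G.~K\'os, ``Littlewood-type problems on $[0,1]$,'' \emph{Proc. London Math. Soc.}, vol.~79, pp.~22--46, 1999.

\end{thebibliography}

\end{document}
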